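\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem, hyperref}
\numberwithin{equation}{section}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\Nbhd}{\mathbf{N}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WO}{\mathrm{WO}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\otp}{otp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
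\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(i)}{\begin{enumerate}[label={\upshape (\roman*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(1)}{\begin{enumerate}[label={\upshape (\arabic*)}, leftmargin=2pc]}{\end{enumerate}}

\begin{document}

\title[The Silver and $\mathbb{G}_0$ dichotomies]{The Silver and $\mathbb{G}_0$ dichotomies at regular uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $\GG_0$ dichotomy of Kechris, Solecki and Todorcevic to generalized descriptive set theory. Let $\kappa$ be a regular uncountable cardinal. After an inaccessible cardinal is L\'evy collapsed to $\kappa^+$, every definable digraph on $\pre{\kappa}{\kappa}$ either has a definable coloring with $\kappa^+$ colors or receives a continuous homomorphism from a canonical digraph $\GG_0^\kappa$. The number of colors is optimal. In the same model, Silver's dichotomy holds for all $\kappa$-Borel equivalence relations on generalized Polish spaces. Its consistency strength is thus exactly one inaccessible cardinal, while the previous upper bound was $0^\#$. We also show that the perfect set property for closed sets does not imply the one for $\kappa$-analytic sets.
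\end{abstract}

\maketitle

\section{Introduction}

Generalized descriptive set theory studies the definable subsets of the generalized Baire space $\pre{\kappa}{\kappa}$ and of the generalized Cantor space $\pre{\kappa}{2}$, where $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. Much of its motivation comes from classification problems for uncountable structures, which take the form of equivalence relations on these spaces; see~\cite{FHK,KLLS}. Agostini, Motto Ros and Schlicht~\cite{AMS} showed that the subject has a robust supply of ambient spaces: the natural candidates for a notion of Polish space at $\kappa$ all yield the same standard $\kappa$-Borel spaces.

The usefulness of classical Polish spaces, however, comes from the structure theory that holds on them. A large part of it rests on three dichotomies of increasing strength:
\begin{enumerate-(1)}
\item the \markdef{perfect set theorem}: an analytic set is countable or contains a copy of the Cantor space;
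\item \markdef{Silver's dichotomy}~\cite{Sil}: a Borel equivalence relation has countably many or perfectly many classes;
\item the \markdef{$\GG_0$ dichotomy}~\cite{KST}: an analytic graph has a Borel coloring with countably many colors or receives a continuous homomorphism from a fixed graph $\GG_0$.
\end{enumerate-(1)}
See~\cite{Mil} for the many further theorems that follow from the last one.

For uncountable $\kappa$ the analogue of (1) can fail already for closed sets, so the issue is which of these statements can consistently hold, and at what cost. For (1) this is well understood. Schlicht~\cite{Sch} proved that all definable sets have the perfect set property after an inaccessible cardinal is collapsed to $\kappa^+$, and Schlicht and Szir\'aki~\cite{SS} extended this to a dichotomy for \emph{open} graphs and dihypergraphs. For (2), Friedman~\cite{Fri} obtained the consistency for $\kappa$-Borel relations from the existence of $0^\#$, and Szir\'aki and V\"a\"an\"anen~\cite{SV} treated $F^\kappa_\sigma$ relations on $\kappa$-analytic sets from a measurable cardinal. The known lower bound was only an inaccessible cardinal. To the best of our knowledge, no analogue of (3) for arbitrary $\kappa$-Borel graphs was known to be consistent.

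We prove that (2) and (3) hold in the L\'evy collapse of a single inaccessible cardinal, for every regular uncountable $\kappa$. Our main result is that in this model \emph{every definable digraph on $\pre{\kappa}{\kappa}$ either has a definable coloring with $\kappa^+$ colors or receives a continuous homomorphism from $\GG_0^\kappa$, and not both} (Theorem~\ref{thm:G0}). This remains true if $2^\kappa$ is made arbitrarily large by adding Cohen subsets of $\kappa$. The use of $\kappa^+$ is unavoidable: the literal translation of (3), with $\kappa$ colors, is refuted in $\ZFC$ by an $F^\kappa_\sigma$ graph (Proposition~\ref{prop:counterexample}).

For equivalence relations the literal translation does hold. In the same model \emph{every $\kappa$-Borel equivalence relation on a generalized Polish space has at most $\kappa$ classes or perfectly many} (Theorem~\ref{thm:Silver}), so Silver's dichotomy is equiconsistent with an inaccessible cardinal (Theorem~\ref{thm:strength}). We also obtain dichotomies of Burgess and of Glimm--Effros type for all definable equivalence relations (Theorem~\ref{thm:Burgess} and Corollary~\ref{cor:GE}). Finally, it is shown in~\cite{AMS} that the perfect set property passes from closed sets to all $\kappa$-Borel sets. We prove that it need not pass to $\kappa$-analytic sets, and hence that it does not imply Silver's dichotomy (Theorem~\ref{thm:separation}).

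The statement of Theorem~\ref{thm:G0} is modeled on a result of Kanovei~\cite{Kan1} about graphs on the reals in Solovay's model. Two obstacles are specific to uncountable $\kappa$. First, a homomorphism is built level by level, and at limit levels infinitely many interlocking requirements must survive at once. We overcome this by representing edges as automorphisms of the collapse algebra, which commute with all limits. Second, the final model need not be a L\'evy extension of a given intermediate model. Here we adapt the idea from~\cite{Sch} of adding a tree generically and analyzing the quotients given by its branches. The bound $\kappa$ in Silver's dichotomy comes from a version at $\kappa$ of a theorem of Stern~\cite{Ste} on Borel sets of bounded rank.

\section{Graphs and the L\'evy collapse}

\subsection{Spaces, graphs, and equivalence relations}

We work in $\ZFC$, and $\kappa$ is always a regular uncountable cardinal. Descriptive notions are only considered in models of $\kappa^{<\kappa}=\kappa$, although the ground models of our forcing constructions need not satisfy this equation. The topology of $\pre{\kappa}{\kappa}$ is generated by the sets $\Nbhd_s=\{x\mid s\subseteq x\}$ for $s\in\pre{<\kappa}{\kappa}$, and its closed sets are the bodies $[T]$ of trees $T\subseteq\pre{<\kappa}{\kappa}$. Products of at most $\kappa$ copies of $\pre{\kappa}{\kappa}$ are identified with $\pre{\kappa}{\kappa}$ in the usual way. The \markdef{$\kappa$-Borel} sets are generated from the open sets by complements and unions of size $\kappa$. A set is $F^\kappa_\sigma$ if it is a union of $\kappa$ closed sets, and \markdef{$\kappa$-analytic} if it is a continuous image of a closed set.

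By a \markdef{generalized Polish space} we mean a strong fair $\kappa$-Choquet space. This is the largest of the classes studied in~\cite{AMS}, and the following is all we need to know about it.

\begin{fact}[{\cite[Corollary 4.2]{AMS}}]\label{fct:transfer}
Every $\kappa$-Borel subset of a generalized Polish space is the range of a continuous $\kappa$-Borel isomorphism defined on a closed subset of $\pre{\kappa}{\kappa}$.
\end{fact}

An equivalence relation $E$ on a space $X$ has \markdef{perfectly many classes} if there is a continuous $\varphi\colon\pre{\kappa}{2}\to X$ sending distinct points to inequivalent points. \markdef{Silver's dichotomy} holds for $E$ if it has at most $\kappa$ classes or perfectly many.

A \markdef{digraph} is an irreflexive binary relation, and a graph is a symmetric digraph. A set is \markdef{independent} if it contains no edge, and a \markdef{coloring} is a function on the vertices whose fibers are independent. A \markdef{homomorphism} is a map sending edges to edges.

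\begin{definition}
Fix $s_\alpha\in\pre{\alpha}{2}$, for $\alpha<\kappa$, such that every element of $\pre{<\kappa}{2}$ is an initial segment of some $s_\alpha$. For $\delta\leq\kappa$, let $\GG_0^\delta$ be the digraph on $\pre{\delta}{2}$ with edges
\[
(s_\alpha\conc 0\conc w,\ s_\alpha\conc 1\conc w),
\]
where $\alpha<\delta$ and $w$ is any binary sequence of the appropriate length. Such an edge is said to have \markdef{type} $\alpha$.
\end{definition}

A sequence $(s_\alpha)_{\alpha<\kappa}$ as above exists because $2^{<\kappa}=\kappa$, and our results hold for every choice of it. Notice that every vertex of $\GG_0^\kappa$ lies on an edge of type $0$. When speaking of paths, cycles and components we ignore the direction of the edges.

\begin{lemma}\label{lem:forest}
For $\delta<\kappa$, the digraph $\GG_0^\delta$ is acyclic and its components have size $<\kappa$. Two vertices in the same component differ at finitely many coordinates.
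\end{lemma}

\begin{proof}
Each edge changes one coordinate, which gives the last two assertions. Let $\alpha$ be the largest type occurring in a cycle. All vertices of the cycle agree above $\alpha$, so only one edge of type $\alpha$ is available. But the cycle must change coordinate $\alpha$ at least twice, a contradiction.
\end{proof}

\subsection{The model}\label{subsec:model}

Fix an inaccessible cardinal $\lambda>\kappa$ and a cardinal $\mu\geq\lambda$. A set is \markdef{small} if it has size $<\lambda$. For $J\subseteq\mu$, let $\LL_J$ consist of the partial functions $p\colon J\times\kappa\to\lambda$ of size $<\kappa$ such that $p(\xi,i)<2+\xi$ if $\xi<\lambda$ and $p(\xi,i)<2$ otherwise, ordered by reverse inclusion. Put $\LL=\LL_\mu$. Thus $\LL$ is the L\'evy collapse $\Col(\kappa,{<}\lambda)$ if $\mu=\lambda$, and is $\Col(\kappa,{<}\lambda)\times\Add(\kappa,\mu)$ otherwise. Let $\BB$ be the Boolean completion of $\LL$, and $\BB_J$ the complete subalgebra generated by $\LL_J$. We identify generic filters with the ultrafilters they generate.

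Until the end of Section~\ref{sec:Silver}, $G$ is $\LL$-generic over $V$ and $G_J=G\cap\LL_J$. The forcing $\LL$ is separative, weakly homogeneous, ${<}\kappa$-closed and $\lambda$-cc. Hence $V[G]$ has no new sequences of ordinals of length $<\kappa$, and it satisfies $\kappa^{<\kappa}=\kappa$, $\kappa^+=\lambda$ and $2^\kappa\geq\mu$. Each element of $\BB$ lies in $\BB_J$, and each element of $H(\kappa^+)^{V[G]}$ lies in $V[G_J]$, for some small $J\in V$.

\begin{definition}
A set in $V[G]$ is \markdef{$V$-definable} if it is definable in $V[G]$ from parameters in $V$. It is \markdef{definable} if it is definable in $V[G]$ from parameters in $V\cup\pre{\kappa}{\kappa}$.
\end{definition}

Every set definable from a $\kappa$-sequence of ordinals is definable in this sense. This includes all $\kappa$-analytic sets and all continuous functions on $\pre{\kappa}{2}$. If $V=L$, then ordinals and a subset of $\kappa$ suffice as parameters.

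Call a poset \markdef{admissible} if it is small and each set of fewer than $\kappa$ pairwise compatible conditions has a lower bound. The separative quotient of such a poset is ${<}\kappa$-closed. Examples are $\LL_J$ for small $J$, and Cohen forcing $\pre{<\kappa}{2}$. We use the following standard results.

\begin{fact}\label{fct:forcing}\
\begin{enumerate-(1)}
\item\label{fct:absorption} (Absorption; see~\cite[Section 14]{Cum}.) If $\RR$ is admissible and $J$ is small, then $\RR\times\LL_{\mu\setminus J}$ and $\LL$ have isomorphic Boolean completions.
\item\label{fct:ground} (Laver and Woodin; see~\cite{Lav}.) The class $V$ is definable in $V[G]$, by a formula and a parameter from $V$ that do not depend on $G$.
\item\label{fct:VH} (Vop\v{e}nka and H\'ajek; see~\cite[Section 3.5]{Gri}.) If $K_0,K_1\subseteq\BB$ are $V$-generic and $V[K_0]=V[K_1]$, then $K_1=\theta[K_0]$ for some automorphism $\theta\in V$ of $\BB$.
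\item\label{fct:projection} (See~\cite[Section 5]{Cum}.) Let $\pi\colon\QQ\to\PP$ be a \markdef{projection}: it preserves the order and the largest condition, and for all $q\in\QQ$ and $p\leq\pi(q)$ there is $q'\leq q$ with $\pi(q')\leq p$. If $K$ is $\QQ$-generic over $V$, then $\pi[K]$ generates a $\PP$-generic filter $g$, and $K$ is generic over $V[g]$ for $\pi^{-1}[g]$.
\end{enumerate-(1)}
\end{fact}

\begin{definition}
An inner model $N$ of $\ZFC$ with $V\subseteq N\subseteq V[G]$ is \markdef{good} if $\lambda$ is inaccessible in $N$ and $V[G]$ is an $\LL$-generic extension of $N$. A $V$-generic filter $g\in V[G]$ on a small poset is good if $V[g]$ is good.
\end{definition}

All these models compute $\LL$ in the same way. Applying absorption inside $N$, below a given condition if necessary, we get:
\begin{enumerate}[label={(G\arabic*)}, leftmargin=3pc]
\item\label{G1} If $N$ is good and $V[G]=N[H]$ with $H$ generic for $\LL$, then $N[H_J]$ is good for every small $J\in N$.
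\item\label{G2} If $N$ is good, $\RR$ is admissible in $N$ and $r\in\RR$, then there is an $N$-generic $h\ni r$ such that $N[h]$ is good.
\item\label{G3} If $V\subseteq N$, the poset $\RR$ is admissible in $N$, and $N[h]$ is good for some $N$-generic $h\subseteq\RR$, then $N$ is good.
\end{enumerate}
Given a small $\PP\in V$, a condition $p\in\PP$ and a $\PP$-name $\tau$, write $p\Vdash^*\phi(\tau)$ if $(p,\emptyset)$ forces $\phi(\tau)$ in $\PP\times\LL$. By weak homogeneity:
\begin{enumerate}[label={(G4)}, leftmargin=3pc]
\item\label{G4} If $g\subseteq\PP$ is good, then $V[G]\models\phi(\tau^g)$ if and only if $p\Vdash^*\phi(\tau)$ for some $p\in g$.
\end{enumerate}

For small $J$, every element of $V[G_J]$ is definable. So we can replace the ground model by $V[G_J]$ without changing the class of definable sets. This allows us to assume that any given definable set is $V$-definable. In particular, \emph{we assume from now on that $(s_\alpha)_{\alpha<\kappa}\in V$}.

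\section{The $\GG_0$ dichotomy}\label{sec:G0}

\begin{theorem}\label{thm:G0}
In $V[G]$, for every definable digraph $\Gamma$ on $\pre{\kappa}{\kappa}$ exactly one of the following holds:
\begin{enumerate-(a)}
\item\label{G0-a} $\Gamma$ has a definable coloring $c\colon\pre{\kappa}{\kappa}\to\kappa^+$;
\item\label{G0-b} there is a continuous homomorphism from $\GG_0^\kappa$ to $\Gamma$.
\end{enumerate-(a)}
\end{theorem}

By Fact~\ref{fct:transfer}, the theorem applies to digraphs on any generalized Polish space, once they are pulled back to a closed subset of $\pre{\kappa}{\kappa}$. We first check that the alternatives exclude each other. Since a continuous homomorphism pulls definable colorings back to definable colorings, the next lemma suffices.

\begin{lemma}\label{lem:exclusive}
In $V[G]$, the digraph $\GG_0^\kappa$ has no definable coloring by ordinals.
\end{lemma}

\begin{proof}
Let $c$ be a $V$-definable function from $\pre{\kappa}{2}$ to the ordinals. By~\ref{G2} there is a good Cohen generic $z\in\pre{\kappa}{2}$. By~\ref{G4} there is $t\subseteq z$ such that $c$ is constant on the good Cohen generics extending $t$. Pick $s_\alpha\supseteq t$. The points $s_\alpha\conc 0\conc z$ and $s_\alpha\conc 1\conc z$ are Cohen generic and generate the model $V[z]$. So they are good and get the same color, although they form an edge.
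\end{proof}

For the remaining direction we prove a stronger statement, whose last clause is needed in Section~\ref{sec:Silver}. Say that two sequences are \markdef{far apart} if they differ at infinitely many coordinates.

\begin{proposition}\label{prop:main}
In $V[G]$, let $\Gamma$ be a $V$-definable digraph on $\pre{\kappa}{\kappa}$ without $V$-definable colorings into $\kappa^+$. Then there is a continuous homomorphism $\varphi$ from $\GG_0^\kappa$ to $\Gamma$ with the following property. If $R$ is a $V$-definable relation, $x,y\in\pre{\kappa}{2}$ are far apart, and $\varphi(x)\mathrel{R}\varphi(y)$, then there is $\delta<\kappa$ such that $\varphi(x')\mathrel{R}\varphi(y')$ for all $x'\supseteq x\res\delta$ and $y'\supseteq y\res\delta$ in $\pre{\kappa}{2}$.
\end{proposition}

Fix such a $\Gamma$ for the rest of this section. The first step is to turn its edges into automorphisms.

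\begin{lemma}\label{lem:automorphisms}
There are in $V$ a small set $J$, an $\LL_J$-name $\sigma$ for an element of $\pre{\kappa}{\kappa}$, a condition $p_*\in\LL_J$, and a family $(a_p,\theta_p)$ indexed by the conditions $p\leq p_*$ in $\LL_J$, such that:
\begin{enumerate-(i)}
\item $a_p\in\LL_J$ and $\theta_p$ is an automorphism of $\BB_J$;
\item $a_p\leq p$ and $\theta_p(a_p)\leq p$;
\item\label{aut-iii} $(\sigma^g,\sigma^{\theta_p[g]})\in\Gamma$ for every good $g\subseteq\BB_J$ with $a_p\in g$.
\end{enumerate-(i)}
\end{lemma}

\begin{proof}
Call a $V$-generic $K\subseteq\BB$ \emph{full} if $V[K]=V[G]$. Consider the pairs $(\sigma,p)$ where $p\in\LL$ and $\sigma$ is a nice $\LL_I$-name for an element of $\pre{\kappa}{\kappa}$, for some small $I$. In $V[G]$ let
\[
A(\sigma,p)=\{\sigma^K\mid K\text{ is full and }p\in K\}.
\]
By Fact~\ref{fct:forcing}\ref{fct:ground} these sets are uniformly $V$-definable. By weak homogeneity, the set $\mathcal I$ of those pairs for which $A(\sigma,p)$ is independent belongs to $V$.

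A permutation of $\mu\setminus\lambda$ in $V$ acts on the pairs without changing $A(\sigma,p)$, and this action has only $\lambda$ orbits. So there is in $V$ a list, of length at most $\lambda$, of representatives for the pairs in $\mathcal I$. If the corresponding sets covered $\pre{\kappa}{\kappa}$, then sending each point to the least index of a set containing it would be a $V$-definable coloring. Hence some point $x$ is not covered. Write $x=\sigma^G$. Since $G$ is full, no $p\in G$ satisfies $(\sigma,p)\in\mathcal I$. The set $\{p\mid(\sigma,p)\in\mathcal I\}$ is downward closed and lies in $V$, so there is $p_*\in G$ such that $(\sigma,p)\notin\mathcal I$ for all $p\leq p_*$.

Let $p\leq p_*$. There are full $K_0,K_1\ni p$ with $(\sigma^{K_0},\sigma^{K_1})\in\Gamma$. By Fact~\ref{fct:forcing}\ref{fct:VH}, $K_1=\theta[K_0]$ for some automorphism $\theta\in V$ of $\BB$. As $V[K_0]=V[G]$, some $a\in K_0\cap\LL$ satisfies
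\begin{equation}\label{eq:edge}
a\leq p,\qquad\theta(a)\leq p,\qquad a\Vdash(\sigma^{\dot G},\sigma^{\theta[\dot G]})\in\Gamma,
\end{equation}
where $\Gamma$ stands for its definition. Working in $V$, choose $(a_p,\theta_p)$ as in~\eqref{eq:edge} for every $p\leq p_*$ in $\LL$.

Now build an increasing sequence $(J_i)_{i<\kappa}$ of small sets such that $\sigma$ is an $\LL_{J_0}$-name, $p_*\in\LL_{J_0}$, and for all $p,q\in\LL_{J_i}$ with $p\leq p_*$ we have $a_p\in\LL_{J_{i+1}}$ and $\theta_p(q),\theta_p^{-1}(q)\in\BB_{J_{i+1}}$. Let $J=\bigcup_{i<\kappa}J_i$. Then $\LL_J=\bigcup_{i<\kappa}\LL_{J_i}$, and each element of $\BB_J$ is a join of elements of $\LL_J$. Thus $\theta_p$ restricts to an automorphism of $\BB_J$ for each $p\leq p_*$ in $\LL_J$. Finally, by absorption every good $g\subseteq\BB_J$ extends to a full $K$. Since $\theta_p[K]\cap\BB_J=\theta_p[g]$, condition~\ref{aut-iii} follows from~\eqref{eq:edge}.
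\end{proof}

Fix objects as in Lemma~\ref{lem:automorphisms}, and put $\PP=\LL_J$. The infimum in $\BB_J$ of a decreasing sequence of fewer than $\kappa$ conditions of $\PP$ is its union. Automorphisms preserve infima, but they need not map $\PP$ into itself. The next lemma repairs this.

\begin{lemma}\label{lem:dense}
In $V$, let $\Psi$ be a set of fewer than $\kappa$ automorphisms of $\BB_J$. Then the set of $b\in\BB_J$ with $\psi(b)\in\PP$ for all $\psi\in\Psi$ is dense.
\end{lemma}

\begin{proof}
Call a set of nonzero elements of $\BB_J$ closed if it contains the infimum of each of its decreasing sequences of length $<\kappa$. Every $\psi^{-1}[\PP]$ is closed and dense. We show by induction on $\gamma<\kappa$ that an intersection of closed dense sets $(D_i)_{i<\gamma}$, which is obviously closed, is dense. For two sets, descend $\omega$ times alternating between them and take the infimum; this handles successor steps. For limit $\gamma$, choose a decreasing sequence of elements $b_i\in\bigcap_{j\leq i}D_j$ below the given one. The construction passes through limit stages because $D_0$ is closed, and the infimum of the $b_i$'s lies in each $D_j$.
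\end{proof}

The homomorphism will be read off from a generic labeling of $\pre{<\kappa}{2}$ by conditions of $\PP$.

\begin{definition}
In $V$, a \markdef{labeling} $\ell$ of height $\hgt(\ell)=\delta<\kappa$ consists of conditions $p_t\leq p_*$, for $t\in\pre{\leq\delta}{2}$, and $e_\alpha\leq p_*$, for $\alpha<\delta$, all in $\PP$, such that:
\begin{enumerate-(i)}
\item $p_\emptyset=p_*$, and $p_{t'}\leq p_t$ whenever $t\subseteq t'$;
\item\label{lab-limit} $p_t=\bigcup_{t'\subsetneq t}p_{t'}$ whenever $t$ has limit length;
\item\label{lab-start} $p_{s_\alpha\conc 0}\leq a_{e_\alpha}$ for all $\alpha<\delta$;
\item\label{lab-edge} $p_{t'}=\theta_{e_\alpha}(p_t)$ whenever $(t,t')$ is an edge of type $\alpha$ in $\GG_0^\gamma$, for some $\gamma\leq\delta$.
\end{enumerate-(i)}
Let $\Sbb$ be the set of all labelings, ordered by end-extension.
\end{definition}

Compatible labelings are comparable. Every nonempty chain of fewer than $\kappa$ labelings has a \markdef{least common extension}, whose height is the supremum of their heights. Indeed, if the supremum is not attained then the new level is dictated by~\ref{lab-limit}, and~\ref{lab-edge} holds there because automorphisms preserve infima. Thus $\Sbb$ is admissible.

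\begin{lemma}\label{lem:extension}
Let $\ell$ be a labeling of height $\delta$. Let $U\subseteq\pre{\delta}{2}$ be a finite set meeting each component of $\GG_0^\delta$ at most once, and let $q_u\leq p_u$ be a condition of $\PP$ for each $u\in U$. Then $\ell$ has an extension of height $\delta+1$ with $p_{u\conc i}\leq q_u$ for all $u\in U$ and $i<2$.
\end{lemma}

\begin{proof}
Let $r,t$ be in the same component of $\GG_0^\delta$. Follow the unique path from $r$ to $t$, applying $\theta_{e_\alpha}$ when an edge of type $\alpha$ is crossed forwards and its inverse when it is crossed backwards. Call the resulting automorphism $\psi_{r,t}$. Then $\psi_{r,t}(p_r)=p_t$, and by acyclicity
\begin{equation}\label{eq:cocycle}
\psi_{r,t'}=\theta_{e_\alpha}\circ\psi_{r,t}\quad\text{for each edge $(t,t')$ of type $\alpha$ in that component.}
\end{equation}

For $u\in U$, use Lemmas~\ref{lem:forest} and~\ref{lem:dense} to find $b_u\leq q_u$ such that $p'_t=\psi_{u,t}(b_u)$ is in $\PP$ for all $t$ in the component of $u$. On all other components put $p'_t=p_t$. Then $p'_t\leq p_t$ for all $t\in\pre{\delta}{2}$, and the $p'_t$ satisfy~\ref{lab-edge} by~\eqref{eq:cocycle}.

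The digraph $\GG_0^{\delta+1}$ consists of two copies of $\GG_0^\delta$, joined by the single edge $(s_\delta\conc 0,s_\delta\conc 1)$. Let $Z$ be the component of $s_\delta$ in $\GG_0^\delta$, and put $e_\delta=p'_{s_\delta}$. By Lemma~\ref{lem:dense} there is $b\leq a_{e_\delta}$ such that
\[
p_{t\conc 0}=\psi_{s_\delta,t}(b)\qquad\text{and}\qquad p_{t\conc 1}=\psi_{s_\delta,t}(\theta_{e_\delta}(b))
\]
are in $\PP$ for all $t\in Z$. Both $b$ and $\theta_{e_\delta}(b)$ are below $p'_{s_\delta}$, so these conditions are below $\psi_{s_\delta,t}(p'_{s_\delta})=p'_t$. For $t\notin Z$ put $p_{t\conc 0}=p_{t\conc 1}=p'_t$. Condition~\ref{lab-start} and the instance of~\ref{lab-edge} for the new edge hold by construction, and the other instances of~\ref{lab-edge} follow from~\eqref{eq:cocycle}.
\end{proof}

In particular, every labeling has extensions of all larger heights below $\kappa$. By~\ref{G2}, fix a good $\Sbb$-generic filter $h$. It determines conditions $p_t$ and $e_\alpha$ for all $t\in\pre{<\kappa}{2}$ and $\alpha<\kappa$. For $x\in\pre{\kappa}{2}$ in $V[G]$, let $g_x$ be the filter on $\BB_J$ generated by $\{p_{x\res\delta}\mid\delta<\kappa\}$. The crucial point is that the next lemma applies to \emph{all} branches in $V[G]$, including those that are not in $V[h]$.

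\begin{lemma}\label{lem:pairs}
If $x,y\in\pre{\kappa}{2}$ are far apart, then $g_x\times g_y$ is a good $\PP\times\PP$-generic filter. Consequently, $g_x$ is a good $\PP$-generic filter for every $x\in\pre{\kappa}{2}$.
\end{lemma}

\begin{proof}
Write $V[G]=V[h][H]$ with $H$ generic for $\LL$ over $V[h]$. Choose a small $I\in V$ with $x,y\in V[h][H_I]$; this model is good by~\ref{G1}. Fix $\Sbb\times\LL_I$-names $\dot x,\dot y$ for $x,y$ that are forced to be in $\pre{\kappa}{2}$. Let $\QQ$ be the set of conditions $q=(\ell,r)\in\Sbb\times\LL_I$ that decide both $\dot x\res\hgt(\ell)$ and $\dot y\res\hgt(\ell)$, and call the decided values $u_q$ and $v_q$.

The set $\QQ$ is dense: take a decreasing $\omega$-sequence in which each condition decides $\dot x$ and $\dot y$ up to the height of the previous one, and pass to the least common extension. So $K=\QQ\cap(h\times H_I)$ is $\QQ$-generic. As $\kappa$ is regular and uncountable, there is $q_0\in K$ such that $u_{q_0}$ and $v_{q_0}$ are far apart. We restrict $\QQ$ and $K$ to the conditions below $q_0$. For $q=(\ell,r)\in\QQ$, let
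\[
\pi(q)=(p_{u_q},p_{v_q}),
\]
with the labels computed in $\ell$. This map is order preserving.

\begin{claim}
$\pi$ is a projection from $\QQ$ to the part of $\PP\times\PP$ below $\pi(q_0)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $q=(\ell,r)\in\QQ$ and $(p,p')\leq\pi(q)$. The nodes $u_q$ and $v_q$ are far apart, so they lie in different components. By Lemma~\ref{lem:extension}, there is $\ell'$ extending $\ell$ in which both successors of $u_q$ have labels below $p$ and both successors of $v_q$ have labels below $p'$. Every $q'\in\QQ$ below $(\ell',r)$ satisfies $\pi(q')\leq(p,p')$.
\end{proof}

The filter generated by $\pi[K]$ is $g_x\times g_y$. By Fact~\ref{fct:forcing}\ref{fct:projection} it is generic, and $V[h][H_I]$ is a generic extension of $V[g_x\times g_y]$ by $\QQ'=\pi^{-1}[g_x\times g_y]$.

\begin{claim}
$\QQ'$ is admissible in $V[g_x\times g_y]$.
\end{claim}

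\begin{proof}[Proof of the claim]
It is clearly small. Let $F\subseteq\QQ'$ be a nonempty set of fewer than $\kappa$ pairwise compatible conditions; then $F\in V$. Let $\ell$ be the least common extension of their first coordinates, and $r$ the union of their second coordinates. Then $(\ell,r)$ decides $\dot x$ and $\dot y$ up to $\hgt(\ell)$, so it is in $\QQ$. By clause~\ref{lab-limit} in the definition of a labeling, $\pi(\ell,r)$ is the infimum of $\pi[F]$. This infimum belongs to $g_x\times g_y$ by genericity. Thus $(\ell,r)$ is a lower bound for $F$ in $\QQ'$.
\end{proof}

By~\ref{G3}, the filter $g_x\times g_y$ is good. For the last assertion, take $y=1-x$ and apply~\ref{G3} once more, with $\RR=\PP$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\varphi(x)=\sigma^{g_x}$. Since $g_x$ is generic, each proper initial segment of $\varphi(x)$ is decided by some $p_{x\res\delta}$. Hence $\varphi$ is continuous.

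Let $(x,y)$ be an edge of type $\alpha$ in $\GG_0^\kappa$. Then $a_{e_\alpha}\in g_x$, and $p_{y\res\delta}=\theta_{e_\alpha}(p_{x\res\delta})$ for all $\delta>\alpha$, so $g_y=\theta_{e_\alpha}[g_x]$. As $g_x$ is good, Lemma~\ref{lem:automorphisms}\ref{aut-iii} gives $(\varphi(x),\varphi(y))\in\Gamma$.

Finally, let $x,y$ be far apart with $\varphi(x)\mathrel{R}\varphi(y)$. By Lemma~\ref{lem:pairs} and~\ref{G4}, this is forced in the sense of $\Vdash^*$ by $(p_{x\res\delta},p_{y\res\delta})$ for some $\delta$. We may assume that $x\res\delta$ and $y\res\delta$ are far apart. If $x'\supseteq x\res\delta$ and $y'\supseteq y\res\delta$, then $g_{x'}\times g_{y'}$ is good and contains that condition. Thus $\varphi(x')\mathrel{R}\varphi(y')$.
\end{proof}

Since every definable digraph may be assumed to be $V$-definable, this also completes the proof of Theorem~\ref{thm:G0}.

\section{Silver's dichotomy}\label{sec:Silver}

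We now turn to equivalence relations, beginning with arbitrary definable ones.

\begin{theorem}\label{thm:Burgess}
In $V[G]$, for every definable equivalence relation $E$ on a set $X\subseteq\pre{\kappa}{\kappa}$ exactly one of the following holds:
\begin{enumerate-(a)}
\item\label{Bur-a} there is a definable injection from $X/E$ into $\kappa^+$;
\item\label{Bur-b} $E$ has perfectly many classes.
\end{enumerate-(a)}
If $E$ is $V$-definable and~\ref{Bur-b} fails, then every $E$-class is $V$-definable.
\end{theorem}

\begin{proof}
Assume that $E$ is $V$-definable, and let $\Gamma=X^2\setminus E$. Item~\ref{Bur-a} yields a definable coloring of $\Gamma$, while~\ref{Bur-b} yields a continuous homomorphism from $\GG_0^\kappa$ to $\Gamma$. So they cannot both hold.

Suppose that $\Gamma$ has a $V$-definable coloring into $\kappa^+$. Points of $X$ with the same color are equivalent. Hence sending each class to the least color it attains is a $V$-definable injection, and every class is $V$-definable.

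Otherwise, let $\varphi$ be as in Proposition~\ref{prop:main}. Its range is contained in $X$, because every vertex of $\GG_0^\kappa$ lies on an edge. We claim that $\varphi(x)$ and $\varphi(y)$ are inequivalent whenever $x,y$ are far apart. If not, there is $\delta$ such that $\varphi(x')\mathrel{E}\varphi(y)$ for all $x'\supseteq x\res\delta$. Choose an edge $(x_0,x_1)$ of $\GG_0^\kappa$ with both vertices extending $x\res\delta$. Then $\varphi(x_0)\mathrel{E}\varphi(x_1)$, although $\varphi$ is a homomorphism to $\Gamma$. This proves the claim. Composing $\varphi$ with the map that repeats each digit $\omega$ times, we get~\ref{Bur-b}.
\end{proof}

For example, the models of size $\kappa$ of any sentence of $L_{\kappa^+\kappa}$ fall in $V[G]$ into at most $\kappa^+$ or perfectly many isomorphism classes, no matter how large $2^\kappa$ is.

To lower $\kappa^+$ to $\kappa$ for $\kappa$-Borel relations, we show that there are few $V$-definable $\kappa$-Borel sets of each rank. The corresponding result for $\kappa=\omega$, and the idea of using codes of unrestricted size, are due to Stern~\cite{Ste}.

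A \markdef{$0$-code} is an element $s\in\pre{<\kappa}{\kappa}$, tagged so that it is not confused with a set of codes, and it codes $B_s=\Nbhd_s$. For $\alpha\geq 1$, an \markdef{$\alpha$-code} is any set $c$ each of whose elements is a $\beta$-code for some $\beta<\alpha$. It codes
\[
B_c=\pre{\kappa}{\kappa}\setminus\bigcup\nolimits_{d\in c}B_d.
\]
The statement $y\in B_c$ is absolute between the models we consider. A set has \markdef{rank} at most $\alpha$ if it has an $\alpha$-code in $H(\kappa^+)$. Every $\kappa$-Borel set has rank at most $\alpha$ for some $1\leq\alpha<\kappa^+$, and the sections of a $\kappa$-Borel subset of $(\pre{\kappa}{\kappa})^2$ have ranks bounded below $\kappa^+$.

\begin{lemma}\label{lem:codes}
In $V$, let $J$ be small, let $\alpha\geq 1$, and suppose that $p\in\LL_J$ forces that $\dot c$ is an $\alpha$-code. Then there is an $\alpha$-code $F=F(\alpha,p,\dot c)\in V$ such that for every good $N$ and every $y\in\pre{\kappa}{\kappa}\cap N$,
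\[
y\in B_F\iff p\text{ forces over $N$ that }y\in B_{\dot c}.
\]
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Working in $V$, let $F$ consist of:
\begin{itemize}[leftmargin=2pc]
\item the $0$-codes $s$ such that some $q\leq p$ forces $s\in\dot c$;
\item the codes $F(\beta,q,\dot d)$ such that $1\leq\beta<\alpha$, $q\leq p$, $\dot d\in\dom(\dot c)$, and $q$ forces that $\dot d$ is a $\beta$-code belonging to $\dot c$.
\end{itemize}
This is an $\alpha$-code. If $y\notin B_F$, then $y$ belongs to the set coded by an element of $F$, and the corresponding $q$ forces over $N$ that $y\notin B_{\dot c}$.

Conversely, suppose that $p$ does not force $y\in B_{\dot c}$ over $N$. Then there are $q\leq p$ and $\dot d\in\dom(\dot c)$ such that $q$ forces over $N$ that $\dot d\in\dot c$ and $y\in B_{\dot d}$. Strengthening $q$, we may assume that over $V$ it forces $\dot d\in\dot c$, and either forces $\dot d=s$ for a specific $0$-code $s$ or forces that $\dot d$ is a $\beta$-code for a specific $1\leq\beta<\alpha$. In the first case $s\in F$ and $y\in B_s$. In the second case $F(\beta,q,\dot d)\in F$, and $y$ is in the set it codes by the inductive hypothesis. Either way $y\notin B_F$.
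\end{proof}

\begin{proposition}\label{prop:Stern}
In $V[G]$, let $X\subseteq\pre{\kappa}{\kappa}$ be $V$-definable and $1\leq\alpha<\kappa^+$. There are at most $\kappa$ sets that are $V$-definable and of the form $X\cap B$ with $B$ of rank at most $\alpha$.
\end{proposition}

\begin{proof}
Since $\lambda$ is inaccessible in $V$ and $\alpha<\lambda$, the set of $\alpha$-codes in $V$ is small. Hence it has size at most $\kappa$ in $V[G]$. So it is enough to show that every set $Y$ as in the statement equals $X\cap B_F$ for an $\alpha$-code $F\in V$.

Write $Y=X\cap B_c$, where $c=\dot c^{\,G_J}$ is an $\alpha$-code and $J$ is small. By~\ref{G4} there is $p\in G_J$ forcing that $\dot c$ is an $\alpha$-code and such that
\begin{equation}\label{eq:stable}
Y=X\cap B_{\dot c^{\,g}}\quad\text{for every good $g\subseteq\LL_J$ with $p\in g$.}
\end{equation}
Let $F=F(\alpha,p,\dot c)$. Given $y\in X$, choose a small $I$ with $y\in N=V[G_I]$. By Lemma~\ref{lem:codes} there is $q\leq p$ that forces over $N$ the statement $y\in B_{\dot c}$ if $y\in B_F$, and its negation if $y\notin B_F$. By~\ref{G2} there is an $N$-generic $g\ni q$ such that $N[g]$ is good. Now $N[g]=V[g][G_I]$ is an $\LL_I$-generic extension of $V[g]$, so $g$ is good by~\ref{G3}. By~\eqref{eq:stable} and the choice of $q$,
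\[
y\in Y\iff y\in B_{\dot c^{\,g}}\iff y\in B_F.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Silver}
In $V[G]$, Silver's dichotomy holds for:
\begin{enumerate-(1)}
\item\label{Sil-1} every definable equivalence relation on a set $X\subseteq\pre{\kappa}{\kappa}$ whose classes are traces on $X$ of sets of rank at most $\alpha$, for a single $\alpha<\kappa^+$;
\item\label{Sil-2} every $\kappa$-Borel equivalence relation on a $\kappa$-Borel subset of a generalized Polish space.
\end{enumerate-(1)}
\end{theorem}

\begin{proof}
In~\ref{Sil-1} we may assume that the relation, and hence $X$, is $V$-definable. If it does not have perfectly many classes, then all its classes are $V$-definable by Theorem~\ref{thm:Burgess}. By Proposition~\ref{prop:Stern} there are at most $\kappa$ of them. For~\ref{Sil-2}, use Fact~\ref{fct:transfer} to pull the relation back along a continuous bijection to a closed subset of $\pre{\kappa}{\kappa}$, and apply~\ref{Sil-1}.
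\end{proof}

Applying~\ref{Sil-1} to equality on a definable set recovers the perfect set theorem of~\cite{Sch}. Theorem~\ref{thm:G0} also tells us when an equivalence relation can be classified by sets of ordinals. The next result is a counterpart of Kanovei's Glimm--Effros dichotomy for Solovay's model~\cite{Kan2}, with the obstruction given by a pair of maps rather than by an embedding.

\begin{corollary}\label{cor:GE}
In $V[G]$, for every definable equivalence relation $E$ on a set $X\subseteq\pre{\kappa}{\kappa}$ exactly one of the following holds:
\begin{enumerate-(a)}
\item\label{GE-a} there is a definable $f\colon X\to\pow(\kappa^+)$ such that $x\mathrel{E}y\iff f(x)=f(y)$;
\item\label{GE-b} there are continuous $\varphi_0,\varphi_1\colon\pre{\kappa}{2}\to X$ such that $\varphi_0(z)$ and $\varphi_1(z)$ are inequivalent for all $z$, but $\varphi_0(x)\mathrel{E}\varphi_1(y)$ for all $(x,y)\in\GG_0^\kappa$.
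\end{enumerate-(a)}
\end{corollary}

\begin{proof}
Let $\Gamma$ be the digraph on $X^2\setminus E$ with an edge from $(x_0,x_1)$ to $(y_0,y_1)$ when $x_0\mathrel{E}y_1$. Item~\ref{GE-b} says that there is a continuous homomorphism from $\GG_0^\kappa$ to $\Gamma$. By Theorem~\ref{thm:G0}, it suffices to show that~\ref{GE-a} holds if and only if $\Gamma$ has a definable coloring into $\kappa^+$.

Given $f$, color $(x_0,x_1)$ by the least $\xi\in f(x_0)\mathbin{\triangle}f(x_1)$ together with the truth value of $\xi\in f(x_0)$. If $(x_0,x_1)$ and $(y_0,y_1)$ have the same color, then $f(x_0)$ and $f(y_1)$ disagree at $\xi$, so there is no edge. Conversely, given a coloring $c$, let
\[
f(x)=\{c(x_0,x_1)\mid(x_0,x_1)\in X^2\setminus E\text{ and }x_0\mathrel{E}x\}.
\]
This map is $E$-invariant. If $x,y$ are inequivalent, then $c(x,y)\in f(x)$. But $c(x,y)\notin f(y)$, because each inequivalent pair $(y_0,y_1)$ with $y_0\mathrel{E}y$ sends an edge to $(x,y)$.
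\end{proof}

\section{Optimality of the results}

In this section we work in an arbitrary model of $\ZFC$ with $\kappa^{<\kappa}=\kappa$. Let $\WO\subseteq\pre{\kappa\times\kappa}{2}$ be the set of well-orders of $\kappa$. It is closed because $\kappa>\omega$. The following boundedness lemma is known from~\cite{LS}; we include its short proof.

\begin{lemma}\label{lem:bounded}
If $f\colon\pre{\kappa}{2}\to\WO$ is continuous, then the order types of its values are bounded below $\kappa^+$.
\end{lemma}

\begin{proof}
On $\pre{<\kappa}{2}\times\kappa$, let $(t',\xi)\lhd(t,\eta)$ if $t'\supseteq t$ and $\xi$ precedes $\eta$ in $f(z)$ for all $z\supseteq t'$. This relation is well-founded: an infinite descending chain would give one in $f(z)$, for any $z$ extending all its first coordinates. Its domain has size $\kappa$, so its rank function $\rho$ is bounded below $\kappa^+$. By continuity of $f$ and induction along $f(z)$, the rank of $\eta$ in $f(z)$ is at most $\rho(t,\eta)$ for all $t\subseteq z$.
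\end{proof}

For each $\xi<\kappa^+$, the well-orders of type $\xi$ form a $\kappa$-Borel set. So isomorphism on $\WO$ has $\kappa^+$ classes, all $\kappa$-Borel, but by Lemma~\ref{lem:bounded} it does not have perfectly many. This well-known example shows that $\kappa^+$ is needed in Theorem~\ref{thm:Burgess}, and that the bound on the ranks is needed in Theorem~\ref{thm:Silver}. For graphs, the same phenomenon occurs already at the second level of the $\kappa$-Borel hierarchy.

\begin{proposition}\label{prop:counterexample}
There is an $F^\kappa_\sigma$ graph on a closed subset of $\pre{\kappa}{\kappa}$ that contains a complete subgraph of size $\kappa^+$ and receives no continuous homomorphism from $\GG_0^\kappa$.
\end{proposition}

\begin{proof}
The vertices are the tuples $x=(w^x,(h^x_i)_{i<\kappa})$ with $w^x\in\WO$ and $h^x_i\in\pre{\kappa}{\kappa}$. Put $x\prec y$ if, for some $i<\kappa$, the function $h^y_i$ is an order preserving map from $(\kappa,w^x)$ into the set of $w^y$-predecessors of $i$. For each $i$ this is a closed condition, and it implies $\otp(w^x)<\otp(w^y)$. Let $\Gamma$ be the symmetrization of $\prec$.

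For $\kappa\leq\xi<\kappa^+$ choose $w_\xi\in\WO$ of type $\xi$. Define a vertex $x_\xi$ with first coordinate $w_\xi$ as follows: if $i$ has rank $\eta\geq\kappa$ in $w_\xi$, let $h_i$ be the isomorphism of $(\kappa,w_\eta)$ with the $w_\xi$-predecessors of $i$. Then $x_\eta\prec x_\xi$ whenever $\eta<\xi$, which gives the complete subgraph.

Suppose that $\varphi$ is a continuous homomorphism from $\GG_0^\kappa$ to $\Gamma$. By Lemma~\ref{lem:bounded}, the map $z\mapsto\otp(w^{\varphi(z)})$ partitions $\pre{\kappa}{2}$ into at most $\kappa$ sets, all $\kappa$-Borel and independent. The space $\pre{\kappa}{2}$ is not $\kappa$-meager and $\kappa$-Borel sets have the $\kappa$-Baire property~\cite{FHK}, so one of these sets is $\kappa$-comeager in some $\Nbhd_t$. If $s_\alpha\supseteq t$, then it contains both $s_\alpha\conc 0\conc w$ and $s_\alpha\conc 1\conc w$ for $\kappa$-comeagerly many $w$, a contradiction.
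\end{proof}

Thus Theorem~\ref{thm:G0} would be false with $\kappa$ colors, even for $F^\kappa_\sigma$ graphs and with no definability required of the coloring. We next show that the large cardinal is needed too. The link with the perfect set property is the following.

\begin{remark}\label{rmk:kernel}
Let $A=f[C]$, with $C$ closed and $f$ continuous. Then $f(x)=f(y)$ defines a closed equivalence relation on $C$ with $|A|$ classes. If Silver's dichotomy holds for it, then either $|A|\leq\kappa$ or there is a continuous injection from $\pre{\kappa}{2}$ into $A$.
\end{remark}

\begin{theorem}\label{thm:strength}
The following are equiconsistent over $\ZFC$:
\begin{enumerate-(a)}
\item\label{str-a} there is an inaccessible cardinal;
\item\label{str-b} the continuum hypothesis holds, and for $\kappa=\omega_1$ Silver's dichotomy holds for all $\kappa$-Borel equivalence relations on generalized Polish spaces;
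\item\label{str-c} for some uncountable $\kappa=\kappa^{<\kappa}$, Silver's dichotomy holds for all closed equivalence relations on closed subsets of $\pre{\kappa}{\kappa}$.
\end{enumerate-(a)}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:Silver} leads from~\ref{str-a} to a model of~\ref{str-b}, and~\ref{str-b} implies~\ref{str-c}. For completeness, we recall why~\ref{str-c} makes $\kappa^+$ inaccessible in $L$. If it is not, there is $a\subseteq\kappa$ with $(\kappa^+)^{L[a]}=\kappa^+$. Let $A$ consist of the $<_{L[a]}$-least well-order of $\kappa$ of each order type. This set has size $\kappa^+$. It is $\Sigma_1$-definable over $H(\kappa^+)$ with parameters, hence $\kappa$-analytic (see~\cite{Luc}). By Lemma~\ref{lem:bounded} there is no continuous injection from $\pre{\kappa}{2}$ into $A$, contradicting Remark~\ref{rmk:kernel}.
\end{proof}

\section{The perfect set property for closed and for $\kappa$-analytic sets}

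Suppose that every closed subset of $\pre{\kappa}{\kappa}$ of size $>\kappa$ contains a closed copy of $\pre{\kappa}{2}$. By~\cite[Theorem 5.15 and Corollary 5.16]{AMS}, the perfect set property in its Borel form then holds for all $\kappa$-Borel subsets of generalized Polish spaces, and such spaces are classified up to $\kappa$-Borel isomorphism by their size. In view of Theorem~\ref{thm:strength}, one may wonder whether Silver's dichotomy follows as well. We show that it does not. We need a variant of the usual splitting argument, in which the closure of the forcing is only available in an outer model.

\begin{lemma}\label{lem:branch}
Let $M\subseteq W$ be transitive models of $\ZFC$ with the same $\pre{<\kappa}{\kappa}$, where $\kappa$ is regular in $W$. Let $T\in M$ be a subtree of $\pre{<\kappa}{\kappa}$, and let $\RR\in M$ be a poset having in $W$ a dense ${<}\kappa$-closed subset $\RR^*$. If some condition of $\RR$ forces over $M$ that $T$ has a branch outside $M$, then in $W$ the set $[T]$ contains a closed copy of $\pre{\kappa}{2}$.
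\end{lemma}

\begin{proof}
Work below that condition, and let $\dot b$ name the new branch. Each condition has two extensions forcing incomparable sequences to be initial segments of $\dot b$, as otherwise it would force $\dot b\in M$. In $W$, recursively choose $r_u\in\RR^*$ and $t_u\in T$, for $u\in\pre{<\kappa}{2}$, such that $r_u\Vdash t_u\subseteq\dot b$, the $r_u$ decrease along branches, and $t_{u\conc 0},t_{u\conc 1}$ are incomparable. If $u$ has limit length, let $r_u$ be a lower bound of the earlier conditions and $t_u$ the union of the earlier sequences. Then $r_u\Vdash t_u\subseteq\dot b$, so $t_u\in T$. The map $u\mapsto t_u$ is monotone, preserves incomparability, and is continuous at limits. It therefore induces a homeomorphism of $\pre{\kappa}{2}$ with a closed subset of $[T]$, as in the proof of~\cite[Theorem 3.6]{AMS}.
\end{proof}

The construction below is in the spirit of the generic codings of~\cite{Luc}. The difference is that membership in the coded set is witnessed by clubs, so that each point has very many witnesses.

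\begin{theorem}\label{thm:separation}
Let $\lambda>\kappa$ be inaccessible. There is a ${<}\kappa$-closed $\lambda$-cc forcing extension $W$, satisfying $\kappa^{<\kappa}=\kappa$, in which:
\begin{enumerate-(1)}
\item\label{sep-1} every closed subset of $\pre{\kappa}{\kappa}$ of size $>\kappa$ contains a closed copy of $\pre{\kappa}{2}$;
\item\label{sep-2} there is a $\kappa$-analytic set $A$ of size $\kappa^+$ admitting no continuous injection from $\pre{\kappa}{2}$.
\end{enumerate-(1)}
In particular, in $W$ Silver's dichotomy fails for a closed equivalence relation.
\end{theorem}

\begin{proof}
Let $\CC$ add, by initial segments, a sequence $S=(S_\delta)_{\delta<\kappa}$ where $S_\delta\subseteq\pre{\delta}{2}$ has size $<\kappa$. First force with $\CC\times\Add(\kappa,\lambda)\times\Col(\kappa,{<}\lambda)$, obtaining $S$, a sequence $(x_\beta)_{\beta<\lambda}$ in $\pre{\kappa}{2}$, and a collapse generic $H$. For $x\in\pre{\kappa}{2}$ let
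\[
Z(x)=\{\delta<\kappa\mid x\res\delta\in S_\delta\}.
\]
For $I\subseteq\lambda$, let $\DD_I$ consist of the functions $d$ with domain in $[I]^{<\kappa}$ such that each $d(\beta)$ is a closed bounded subset of $\kappa$ contained in $Z(x_\beta)$. Order it by coordinatewise end-extension. Now force with $\DD_\lambda$, adding clubs $C_\beta\subseteq Z(x_\beta)$, and call the resulting model $W$.

A condition $(s,f,r,d)\in V$ of the whole iteration is \emph{flat} of height $\gamma$ if $s$ has length $\gamma+1$, the functions $f$ and $d$ have the same domain, and for all $\beta$ in it we have $f(\beta)\in\pre{\gamma}{2}$, $\max d(\beta)=\gamma$, and $f(\beta)\res\delta\in s(\delta)$ for every $\delta\in d(\beta)$. Flat conditions are dense. Indeed, decide $d$, make the two domains equal, extend $s$ and all $f(\beta)$ to a large length $\gamma$, and then \emph{close off}: put
\[
s(\gamma)=\{f(\beta)\mid\beta\in\dom(f)\}
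\]
and add $\gamma$ to each $d(\beta)$. A decreasing sequence of fewer than $\kappa$ flat conditions has a flat lower bound, namely its union if the heights stabilize, and the closing off of its union otherwise. A $\Delta$-system argument gives the $\lambda$-cc. So $W$ has no new sequences of ordinals of length $<\kappa$, and it satisfies $\kappa^{<\kappa}=\kappa$ and $\kappa^+=\lambda$.

For $\alpha<\lambda$, let $W_\alpha$ be generated over $V$ by $S$, $H\res\alpha$ and $(x_\beta,C_\beta)_{\beta<\alpha}$. Each subset of $\kappa$ in $W$ lies in some $W_\alpha$, and each $\pre{\kappa}{\kappa}\cap W_\alpha$ has size $\kappa$ in $W$.

\begin{claim}
Item~\ref{sep-1} holds in $W$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $T\in W_\alpha$ be a tree with more than $\kappa$ branches in $W$. Then it has a branch $b\in W_\nu\setminus W_\alpha$ for some $\nu>\al<sa

pha$ below $\lambda$. Put $I=[\alpha,\nu)$ and $N=W_\alpha[H\res I,(x_\beta)_{\beta\in I}]$. By the product lemma, $N$ is an extension of $W_\alpha$ by a product of Cohen and collapse forcings, which is ${<}\kappa$-closed in $W$, and $W_\nu$ is a $\DD_I$-generic extension of $N$. If $b\in N$, apply Lemma~\ref{lem:branch} with $M=W_\alpha$. If $b\notin N$, apply it with $M=N$ and $\RR=\DD_I$. This is possible because in $W$ the set
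\[
\{d\in\DD_I\mid\max d(\beta)\in C_\beta\text{ for all }\beta\in\dom(d)\}
\]
is dense and ${<}\kappa$-closed, each $C_\beta$ being a club contained in $Z(x_\beta)$.
\end{proof}

In $W$, let $A=\{x\in\pre{\kappa}{2}\mid Z(x)\text{ contains a club}\}$. This set is $\kappa$-analytic and contains every $x_\beta$.

\begin{claim}
$A=\{x_\beta\mid\beta<\lambda\}$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $q_0$ is flat and forces that $\dot y\in\pre{\kappa}{2}$ differs from all $\dot x_\beta$ and that $\dot C\subseteq Z(\dot y)$ is a club. Build a decreasing sequence $(q_n)_{n<\omega}$ of flat conditions, of increasing heights $\gamma_n$, such that $q_{n+1}$ decides $\dot y\res\gamma_n$, forces that $\dot C$ meets $(\gamma_n,\gamma_{n+1})$, and forces $\dot y\res\gamma_{n+1}\neq\dot x_\beta\res\gamma_{n+1}$ for all $\beta$ in the domain of $q_n$. This is possible by ${<}\kappa$-closure. Let $q$ be the closing off of their union, of height $\gamma=\sup_n\gamma_n$. Then $q$ forces $\gamma\in\dot C$. It also forces $\dot y\res\gamma\notin S_\gamma$, because it makes $S_\gamma$ consist of the $\dot x_\beta\res\gamma$ with $\beta$ in the domain of some $q_n$. This is a contradiction.
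\end{proof}

In particular $|A|=\kappa^+$. Suppose that $\varphi\colon\pre{\kappa}{2}\to A$ is a continuous injection in $W$. For $t\in\pre{<\kappa}{2}$, let $\varphi^*(t)$ be the longest common initial segment of the points of $\varphi[\Nbhd_t]$, and pick $\alpha$ with $\varphi^*\in W_\alpha$. Let $M$ be generated over $V$ by $S$, $H\res\alpha$ and $(x_\beta,C_\beta)_{\beta<\lambda}$. Since $\DD_\lambda$ does not depend on $H$, the model $W$ is an extension of $M$ by the ${<}\kappa$-closed forcing $\Col(\kappa,[\alpha,\lambda))$. Take $z\in\pre{\kappa}{2}\setminus M$. By the last claim $\varphi(z)\in M$, so the tree
\[
T=\{t\in\pre{<\kappa}{2}\mid\varphi^*(t)\subseteq\varphi(z)\}
\]
belongs to $M$. By continuity and injectivity of $\varphi$, we have $[T]=\{z\}$ in $W$. As $z\notin M$, this contradicts Lemma~\ref{lem:branch}. Thus~\ref{sep-2} holds, and the final assertion follows from Remark~\ref{rmk:kernel}.
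\end{proof}

\section{Final remarks and open questions}

Not every classical consequence of the $\GG_0$ dichotomy transfers to uncountable $\kappa$. Send $x\in\pre{\kappa}{2}$ to the sequence of the classes of $x\res\delta$ modulo finite changes, for $\delta<\kappa$. This map is continuous. Since $\kappa$ has uncountable cofinality, two points have the same image exactly when they differ at finitely many coordinates, so the fibers have size $\kappa$. Nevertheless, in the model $V[G]$ of Section~\ref{subsec:model} there is no definable choice of a point in each fiber. Otherwise we could color $x$ by the parity of the number of coordinates at which it differs from the chosen point, contradicting Lemma~\ref{lem:exclusive}. Hence the Lusin--Novikov uniformization theorem fails in $V[G]$, even for definable uniformizations.

The graph in Proposition~\ref{prop:counterexample} has vertices with more than $\kappa$ neighbors. This leaves room for a better bound for locally small graphs.

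\begin{question}
In $V[G]$, suppose that $\Gamma$ is a $\kappa$-Borel graph in which each vertex has at most $\kappa$ neighbors. Can the coloring in Theorem~\ref{thm:G0}\ref{G0-a} be taken to have $\kappa$ colors?
\end{question}

By Remark~\ref{rmk:kernel} and Theorem~\ref{thm:separation}, the perfect set property for $\kappa$-analytic sets follows from Silver's dichotomy and is strictly stronger than the one for closed sets. We do not know whether the first implication can be reversed.

\begin{question}
Does the perfect set property for $\kappa$-analytic sets imply Silver's dichotomy for $\kappa$-Borel equivalence relations?
\end{question}

\end{document}
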